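\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\ZFm}{\mathrm{ZF}^{-}}

\title{The Computational Strength of $\alpha$-Register Machines and the Recursively Mahlo Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Koepke and of Koepke and Miller, Infinite Time Register Machines compute exactly the reals in $L_{\omega_\omega^{\mathrm{CK}}}$ and can solve the halting problem for any fixed number of registers. For $\alpha$-register machines with $\alpha>\omega$ exponentially closed, both the computational strength and the bounded halting problem have been open unless $L_\alpha\models\ZFm$. We settle both problems for all such $\alpha$. The bounded halting problem is always solvable, so there is never a universal machine. If $\alpha$ is countable in $L_{\alpha+1}$, the computable subsets of $\alpha$ are those constructed before the first limit of recursively $\alpha$-Mahlo ordinals above $\alpha$. In general, the strength is given by a reflection property that depends on the cardinality and the cofinality of $\alpha$. For example, $\aleph_\omega^L$-machines reach exactly the next limit of admissible ordinals, while $\aleph_{\omega_1}^L$-machines do not reach the next admissible ordinal.
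\end{abstract}

\section{Introduction}

Two theorems carry much of the theory of Infinite Time Register Machines (ITRMs). Koepke and Miller \cite{KoMi} showed that an ITRM can solve the halting problem for programs with a fixed number of registers, and Koepke \cite{Ko} showed that the ITRM-computable reals are those in $L_{\omega_\omega^{\mathrm{CK}}}$. Both are essential in Carl's work on recognizability from generic oracles \cite{Ca1}, which ends with questions about $\alpha$-register machines ($\alpha$-ITRMs), whose registers hold ordinals below $\alpha$. For these machines, the two basic theorems have themselves been missing.

Let $\alpha>\omega$ be exponentially closed, and let $\beta(\alpha)$ be the supremum of the $\alpha$-ITRM-halting times. Carl \cite{Ca2} settled the case $L_\alpha\models\ZFm$ and proved that otherwise the computable subsets of $\alpha$ are those in $L_{\beta(\alpha)}$. This leaves the problem of finding $\beta(\alpha)$. It is bounded by the next $\Pi_3$-reflecting ordinal. If $\alpha$ is countable in $L_{\alpha+1}$, it is at least $\alpha^{+\omega}$, the next limit of admissibles, and better lower bounds are known for certain $\alpha$ (see \cite{Ca2}, \cite{Ca3}). To our knowledge, the value was not known for a single such $\alpha$ with $L_\alpha\not\models\ZFm$, not even for $\varepsilon_0$. The bounded halting problem was open for the same $\alpha$. Both problems are posed in Section 5 of \cite{Ca2}; see also \cite{Ca3} and \cite{Ca4}.

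Our results are as follows.

\begin{enumerate}
\item (Theorem \ref{halting}) The halting problem of every single $\alpha$-ITRM-program is $\alpha$-ITRM-decidable, uniformly in the oracle.
\end{enumerate}
Hence the bounded halting problem is solvable, and there is no universal $\alpha$-ITRM.

\begin{enumerate}\setcounter{enumi}{1}
\item (Theorem \ref{main}) If $L_\alpha\not\models\ZFm$, then $\beta(\alpha)$ is the least ordinal with the reflection property of Definition \ref{closed}.
\end{enumerate}
This property makes no mention of machines. Together with \cite{Ca2}, it determines the strength of $\alpha$-ITRMs for every exponentially closed $\alpha$. It distinguishes several cases, and the following instances show why.

\begin{enumerate}\setcounter{enumi}{2}
\item (Corollary \ref{examples}) If $\alpha$ is countable in $L_{\alpha+1}$, then $\beta(\alpha)$ is the least limit of recursively $\alpha$-Mahlo ordinals above $\alpha$. If $\alpha=\aleph_\omega^L$, then $\beta(\alpha)=\alpha^{+\omega}$. If $\alpha=(\aleph_{\omega_1})^L$, then $\beta(\alpha)$ is smaller than the next admissible ordinal.
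\end{enumerate}
In particular, already $\varepsilon_0$-ITRMs compute every real in the first recursively Mahlo level of $L$.

Section 2 treats the halting problem and Section 3 the upper bound, where we reuse Koepke's method of counting overflowing registers \cite{Ko}. Section 4 shows that a machine can run through any interval of ordinals that is definably labelled in such a way that inferior limits of labels identify limit times. This builds on the computation of constructible truth with a stack by Koepke and Siders \cite{KoSi}. Section 5 constructs such labellings and shows that the construction can only stop at a point of reflection. It borrows the leftmost path from infinite injury arguments, and a use of Skolem hulls from fine structure theory \cite{Je}.

\bigskip

\textbf{Notation}: Throughout, $\alpha>\omega$ is exponentially closed. Tuples are compared coordinatewise. We write $\|c\|$ for the natural (Hessenberg) sum of the entries of $c$, so $c\le d$ and $c\neq d$ imply $\|c\|<\|d\|$. Codes $\langle x_1,\dots,x_k\rangle$ of tuples of ordinals are at least as large as each entry.

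For KP and admissible sets see \cite{Ba}, and for $L$ see \cite{Je}. For a limit ordinal $u$, let $h_u(m,x)$ be the canonical $\Sigma_1$-Skolem function of $L_u$. We have $h_u\subseteq h_t$ for $u<t$, and $h_t=\bigcup_{u<t}h_u$ if $t$ is a limit of limit ordinals. A relation $R(u,x)$ between limit ordinals $u$ and sets $x\in L_u$ is \emph{local} if $R(u,\cdot)$ is defined over $L_u$ by one formula with fixed parameters. Satisfaction in lower levels is definable in $L_u$. So, by the diagonal lemma, $R$ is local whenever $R(u,\cdot)$ is uniformly definable over $L_u$ from $R{\restriction}u$.

\section{$\alpha$-Register Machines and Their Halting Problem}

An $\alpha$-ITRM runs a register machine program, with lines numbered from $1$, on registers $R_1,\dots,R_n$ that hold ordinals below $\alpha$. A configuration is a tuple $(c_0,\dots,c_n)$, where $c_0$ is the active line. We write $c(s)$ for the configuration at time $s$. Successor steps are as usual. For a limit $t$, put
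\[\gamma_j(t)=\liminf_{s\to t}c_j(s).\]
Then $c_j(t)=\gamma_j(t)$, unless $\gamma_j(t)=\alpha$, in which case $R_j$ \emph{overflows} and $c_j(t)=0$. A computation may start in any configuration, so parameters are allowed. By concatenating and nesting programs, one sees that $\beta(\alpha)>\alpha$ is closed under addition and multiplication.

\begin{thm}[Carl \cite{Ca2}]\label{carl}
We have $L_\alpha\models\ZFm$ if and only if $\alpha$ is regular in $L_{\alpha+1}$. In this case $\beta(\alpha)=\alpha^\omega$, and the computable subsets of $\alpha$ are those in $L_{\alpha+1}$. Otherwise, they are those in $L_{\beta(\alpha)}$.
\end{thm}

In particular, ordinal arithmetic, natural sums and the coding of finite sequences are computable. The next lemma is a variant of the looping criterion of \cite{KoMi} and \cite{Ca2}.

\begin{lemma}\label{loop}
If $t$ is a limit and $c(s)=c(t)$ for unboundedly many $s<t$, then the computation does not halt.
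\end{lemma}
\begin{proof}
Choose $s_0<t$ with $c(s_0)=c(t)$ such that $t=s_0+\omega^\varepsilon$ for some $\varepsilon$. If $s\in[s_0,t)$, $c(s)=c(t)$ and $\delta<\omega^\varepsilon$, then $s+\delta<t$ and $c(s+\delta)=c(s_0+\delta)$. So every configuration occurring in $[s_0,t)$ recurs unboundedly often below $t$, and $c(t)=c(s_0)$ is their coordinatewise minimum. By the limit rule, the segment $[s_0,t)$ is repeated forever.
\end{proof}

\begin{thm}\label{halting}
For every program $P$ there is a program $Q$ that decides, for every oracle and every initial configuration, whether $P$ halts.
\end{thm}
\begin{proof}
Let $P$ use $n$ registers. For $j\le n$ put
\[S_j(c)=\bigl\|(\min(c_i,c_j+1))_{i\le n}\bigr\|+1.\]
Because of the truncation, $S_j(c)$ is bounded below $\alpha$ in terms of $c_j$ alone. If $d_j$ is a largest coordinate of $d$ and $c\ge d$, then
\begin{equation}\label{strict}
S_j(c)\ge S_j(d),\quad\text{with equality only if }c=d.
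\end{equation}
Indeed, $c_j+1>d_i$ for all $i$, so $\min(c_i,c_j+1)\ge d_i$, with equality only if $c_i=d_i$.

The program $Q$ simulates $P$ in rounds, one for each time $s$, keeping $c(s)$ in $n+1$ registers. In round $s$ it copies $c_i(s)+1$ to a register $U_i$ and $S_j(c(s))$ to a register $V_j$, for all $i,j\le n$. Nothing else is written to these registers. If $P$ halts, $Q$ says so. At the start of a limit round $t$, it takes $d=c(t)$ and the least $j$ for which $d_j$ is largest, and tests whether
\[V_j=S_j(d)\quad\text{and}\quad U_i=d_i+1\text{ for all $i$ with }d_i>0.\]
If so, it declares that $P$ does not halt.

Suppose the test succeeds. The condition on the $U_i$ gives $c(s)\ge d$ for all large $s<t$. An inferior limit that is a successor ordinal is attained unboundedly often, so $S_j(c(s))=S_j(d)$ for unboundedly many $s<t$. By (\ref{strict}) and Lemma \ref{loop}, $P$ does not halt.

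Conversely, suppose that $P$ does not halt and that $Q$ reaches round $t$, where $t>\alpha$ is a regular cardinal. Let $d=c(t)$. Then $c(s)\ge d$ on a final segment of $t$, and each $c_i(s)$ equals $d_i$ on a club in $t$. So $c(s)=d$ on a club. On the final segment, no $R_i$ with $d_i>0$ overflows, and hence neither does $U_i$. Since $d_j\ge d_0\ge1$, coordinate $j$ does not overflow there, and hence neither does $V_j$. So the test succeeds in round $t$.
\end{proof}

\begin{corollary}\label{bounded}
\begin{enumerate}
\item For each $n$, the halting problem for $n$-register programs is $\alpha$-ITRM-decidable. There is no universal $\alpha$-ITRM.
\item The halting times of a fixed program, over all initial configurations, are bounded below $\beta(\alpha)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Apply Theorem \ref{halting} to an interpreter for $n$-register programs. A universal program would in the same way make the full halting problem decidable, which diagonalization excludes. (2) One halting computation can run through all initial configurations and simulate the program on those from which it halts.
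\end{proof}

\textbf{Remark}: Theorem \ref{halting} also shows that every semi-decidable set of oracles is decidable. So the notions of recognizability, semi-recognizability and co-semi-recognizability (see \cite{Ca4}) coincide for $\alpha$-ITRMs.

\section{Mahlo Hulls and the Upper Bound}

From now on we assume $L_\alpha\not\models\ZFm$. Sentences may contain parameters. The first notion below is the usual recursively Mahlo hierarchy, phrased in terms of reflection as in \cite{RA}; we omit the word `recursively'.

\begin{defini}
An ordinal $t$ is \emph{$\xi$-Mahlo} if it is admissible and, for each $\eta<\xi$, every $\Pi_2$-sentence true in $L_t$ is true in $L_s$ for some $\eta$-Mahlo $s<t$. Let $\mu(\alpha)$ be the supremum of the first $\omega$ many $\alpha$-Mahlo ordinals above $\alpha$.

A \emph{hull} is a set $H\models\mathrm{KP}$ with $\alpha\in H\prec_{\Sigma_1}L_t$, where $t=\sup(H\cap\mathrm{On})$. We call $t$ its \emph{height}. Let $\xi\in H$.
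\begin{itemize}
\item $H$ is \emph{$\xi$-Mahlo} if, for each $\eta\in H\cap\xi$, every $\Pi_2$-sentence true in $H$ is true in $L_s$ for some $\eta$-Mahlo ordinal $s\in H$.
\item $H$ is \emph{weakly $\xi$-Mahlo} if, for each $\eta\in H\cap\xi$, every $\Pi_2$-sentence true in $H$ is true in some weakly $\eta$-Mahlo hull $Y\in H$.
\end{itemize}
\end{defini}

\begin{defini}\label{closed}
Let $\theta>\alpha$ be a limit of limit ordinals. It is \emph{closed under} a class $\mathcal H$ of hulls if for every $\sigma<\theta$ there is $\sigma'<\theta$ such that each element of $L_\sigma$ belongs to a hull in $\mathcal H$ of height $<\sigma'$.

Let $\rho=|\alpha|$ and $\kappa=\cf(\alpha)$, computed in $L_\theta$. We call $\theta$ \emph{$\alpha$-closed} if it is closed under the hulls given by the following table, where in case (c) we require this for each $n<\omega$.
\begin{center}\small
\begin{tabular}{lll}
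\toprule
In $L_\theta$: & $\rho<\alpha$ & $\rho=\alpha$\\
\midrule
(a) $\rho$ regular & $\alpha$-Mahlo, $\sup(H\cap\alpha)=\alpha$ & (does not occur)\\
(b) $\rho$ singular, $\kappa=\omega$ & weakly $\alpha$-Mahlo & all hulls\\
(c) $\rho$ singular, $\kappa>\omega$ & weakly $\alpha\cdot n$-Mahlo & weakly $n$-Mahlo\\
\bottomrule
\end{tabular}
\end{center}
\end{defini}

\begin{thm}\label{main}
$\beta(\alpha)$ is the least $\alpha$-closed ordinal.
\end{thm}

In this section we show that $\beta(\alpha)$ is at most this ordinal. Consider a halting computation. A hull $H$ is \emph{suitable} if $c(0)\in H$ and its height $t$ is at most the halting time. By KP, $t$ is additively closed and $c{\restriction}u\in H$ for all ordinals $u\in H$. Let $\gamma^H_j\le\alpha$ be the least ordinal in $H$ that is $\ge\gamma_j(t)$.

For $u\in H$, the minimum of $c_j$ on $[u,t)$ lies in $H$ by $\Sigma_1$-elementarity. As $\gamma_j(t)$ is the supremum of these minima,
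\begin{equation}\label{two}
\gamma_j(t)=\gamma_j^H\quad\text{or}\quad\gamma_j(t)=\sup(H\cap\gamma^H_j).
\end{equation}
Moreover, $H$ satisfies the $\Pi_2$-sentence $\psi_H$ saying that, for each $j$, there are arbitrarily large $s$ with $c_j(s)\le\gamma_j^H$. If a suitable hull $Y$ satisfies $\psi_H$, then $\gamma^Y\le\gamma^H$. When we reflect $\psi_H$, we may add finitely many parameters from $H$, which the smaller structure must then contain. We always include $\alpha$ and $c(0)$.

\begin{lemma}\label{regup}
If $H$ is suitable and $\alpha$-Mahlo, then $\gamma_j^H=\alpha$ for some $j$.
\end{lemma}
\begin{proof}
We first show by induction on $\xi$ that $\xi\le\|\gamma(t)\|$ whenever $t>\alpha$ is $\xi$-Mahlo and at most the halting time. Suppose that $\eta=\|\gamma(t)\|<\xi$. Reflect $\psi_{L_t}$ to an $\eta$-Mahlo $s<t$ so large that $c(s)\neq c(t)$, as Lemma \ref{loop} allows. Then $\gamma(s)\le\gamma(t)$ and $\gamma(s)\ne\gamma(t)$, so $\|\gamma(s)\|<\eta$. This contradicts the induction hypothesis.

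Now if all $\gamma_j^H$ are below $\alpha$, then $\eta=\|\gamma^H\|+1\in H\cap\alpha$. Reflecting $\psi_H$ to an $\eta$-Mahlo $s$ gives the contradiction $\eta\le\|\gamma(s)\|\le\|\gamma^H\|$.
\end{proof}

\begin{lemma}\label{singup}
Let $\theta,\rho$ be as in Definition \ref{closed}, with $\rho$ singular in $L_\theta$. Let $p_0\in L_\theta$ consist of a bijection $\rho\to\alpha$ and a cofinal map from a smaller ordinal to $\rho$. Let $H\ni p_0$ be suitable, weakly $\xi$-Mahlo and of height $t<\theta$.
\begin{enumerate}
\item If $\rho<\alpha$, then $\xi\le\|\gamma^H\|$.
\item If $\rho=\alpha$, then $J(H)=\{j:\gamma^H_j=\alpha\}$ has more than $\xi$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a set small if it has size $<\rho$ in $L_\theta$.

\medskip
\textbf{Claim}: If $A\in H$ is small, then $c(s)\notin A$ for all large $s<t$.

\medskip
The class of times at which an element of $A$ occurs for the first time is $\Delta_1$ in $H$. If it were unbounded, $H$ would contain the sequence of its first $\rho$ members, and hence an injection $\rho\to A$. So it is bounded by an additively indecomposable $u\in H$, both in $H$ and, by elementarity, in $L_t$. If $s<t$ and $c(s)\in A$, then $c(s)=c(s')$ for some $s'<u$, so $c(s+u)=c(s'+u)=c(u)$.

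If the claim fails, then $c(u)$ therefore recurs unboundedly often below $t$, and so does every configuration in $[u,t)$. Hence $d=c(t)$ is the coordinatewise minimum of $c$ on $[u,t)$, and $d\in H$. By KP in $H$, there are arbitrarily large limits $s<t$ below which each $c_j$ takes the value $d_j$ unboundedly often. For these, $c(s)=d$, contradicting Lemma \ref{loop}. This proves the claim.

\medskip
By means of $p_0$, each limit ordinal $\gamma\le\alpha$ in $H$ is a union of fewer than $\rho$ small sets. Either one of these or the set of their suprema is cofinal in $\gamma$. Taking the closure and adding $0$, we get a small closed set $C_\gamma\in H$ that contains $0$ and $\gamma$ and is unbounded in $\gamma$. For other $\gamma$, put $C_\gamma=\{0,\gamma\}$. Let $Y\in H$ be a suitable hull of height $s$. By (\ref{two}),
\begin{equation}\label{club}
\text{if }\gamma_j^Y=\gamma\text{ and }C_\gamma\in Y,\text{ then }c_j(s)\in C_\gamma.
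\end{equation}
We now use induction on $\xi$, reflecting $\psi_H$ together with $p_0$, the relevant sets $C_\gamma$, and the bound from the claim.

(1) Suppose that $\eta=\|\gamma^H\|<\xi$, and let $A=\prod_jC_{\gamma_j^H}$. Reflect to a weakly $\eta$-Mahlo $Y$ of height $s$ with $c(s)\notin A$. Then $\gamma^Y\le\gamma^H$, and $\gamma^Y\neq\gamma^H$ by (\ref{club}). So $\|\gamma^Y\|<\eta$, contradicting the induction hypothesis.

(2) Let $A$ be the small set of all $d$ with $d_j\in C_\alpha$ for $j\in J(H)$ and $d_j\le\gamma_j^H$ for $j\notin J(H)$. By KP, $\psi_H$ holds in $L_s$ for arbitrarily large limits $s\in H$, and $c(s)\le\gamma^H$ for these. So $J(H)\neq\emptyset$ by the claim. For finite $\eta<\xi$, reflect to a weakly $\eta$-Mahlo $Y$ of height $s$ with $c(s)\notin A$. Then $J(Y)\subsetneq J(H)$ by (\ref{club}), so $|J(H)|>\eta+1$.
\end{proof}

\begin{lemma}\label{count}
Let $\theta$ be closed under $\mathcal H$, and let $p_0\in L_\theta$. Suppose that, in every halting computation, some register overflows at time $t$ whenever $t<\theta$ is the height of a suitable $H\in\mathcal H$ with $p_0\in H$. Then $\beta(\alpha)\le\theta$.
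\end{lemma}
\begin{proof}
We find $\sigma_k<\theta$ such that, in each halting computation of length $\ge\sigma_k$, at least $k$ different registers overflow by time $\sigma_k$. Then $\sigma_{n+1}$ bounds the halting times of $n$-register programs.

Let $\sigma_0=0$. Choose $\sigma_{k+1}$ such that, for every configuration $d$, the triple $(p_0,\sigma_k,d)$ lies in a hull in $\mathcal H$ of height $<\sigma_{k+1}$. Given a halting computation of length $\ge\sigma_{k+1}$, take such a hull for $d=c(0)$, of height $t$. Some register $R$ overflows at $t$, so it is nonzero on an interval $[s,t)$. We have $s+\sigma_k<t$. By the induction hypothesis for the computation starting in $c(s)$, there are $k$ registers that overflow in $(s,s+\sigma_k]$, and $R$ is not among them.
\end{proof}

\begin{prop}\label{upper}
We have $\beta(\alpha)\le\mu(\alpha)$, and $\beta(\alpha)\le\theta$ for every $\alpha$-closed $\theta$.
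\end{prop}
\begin{proof}
If $H$ is unbounded in $\alpha$ and $\gamma_j^H=\alpha$, then $R_j$ overflows at the height of $H$, by (\ref{two}). So Lemmas \ref{regup} and \ref{count} give case (a). They also give the first statement, using the hulls $L_t$ with $t$ an $\alpha$-Mahlo ordinal. In case (b), use Lemmas \ref{singup} and \ref{count}, adding to $p_0$ an $\omega$-sequence cofinal in $\alpha$.

In case (c), suppose an $n$-register program halts at a time $\ge\theta$. We always have $\|\gamma^H\|<\alpha\cdot(n+1)$ and $|J(H)|\le n$. So a weakly $\alpha\cdot(n+1)$-Mahlo hull (if $\rho<\alpha$) or a weakly $n$-Mahlo hull (if $\rho=\alpha$) of height $<\theta$ containing $p_0$ and $c(0)$ contradicts Lemma \ref{singup}.
\end{proof}

\section{Labellings}

It remains to show that $\beta:=\beta(\alpha)$ is $\alpha$-closed. We first note that the levels of $L_\beta$ have short descriptions.

\begin{lemma}\label{descr}
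There is $d<\omega$ such that, for every limit $s\in(\alpha,\mu(\alpha))$:
\begin{enumerate}
\item Some $\Sigma_d$-sentence with parameters $\le\alpha$ holds in $L_s$, but in no $L_u$ with $u\in(\alpha,s)$ a limit.
\item Every element of $L_s$ is $\Sigma_1$-definable in $L_s$ from ordinals $\le\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) for the limits below $s$ implies (2) for $s$, since every element of $L_s$ is $\Sigma_1$-definable from ordinals. Being $\eta$-Mahlo is a local relation. Take $d$ large compared with its definition, and suppose that $s$ is the least counterexample to (1). By (2), arbitrary parameters can be replaced by their $\Sigma_1$-definitions. So every $\Pi_2$-sentence true in $L_s$ reflects to a smaller limit level, and $s$ is admissible. If $s$ is $\eta$-Mahlo with $\eta\le\alpha$, the sentence reflects together with this fact. By induction, $s$ is $(\alpha+1)$-Mahlo. It is therefore a limit of $\alpha$-Mahlo ordinals, contradicting $s<\mu(\alpha)$.
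\end{proof}

Until the proof of Theorem \ref{main} is complete, all cardinalities and cofinalities are computed in $L_\beta$. Let $\rho=|\alpha|$ and $\kappa=\cf(\alpha)<\alpha$. Fix a limit $\sigma\in(\alpha\cdot\omega,\beta)$ so large that $L_\sigma$ contains a bijection $f:\rho\to\alpha$ and an increasing cofinal map $g:\kappa\to\alpha$. A \emph{stage} is a limit ordinal in $(\sigma,\beta)$, and a \emph{limit stage} is a stage that is a limit of stages.

Code sentences with parameters $\le\alpha$ by ordinals below $\rho$, using $f$. For a stage $s$, let $e(s)<\rho$ be the least code of a sentence as in Lemma \ref{descr}(1). The function $e$ is local and injective, and $s$ is $\Sigma_1$-definable from $e(s)$ and $f$ in $L_t$ for every stage $t>s$. By Lemma \ref{descr}(2), $L_{s+1}$ contains a surjection $\rho\to L_s$.

\begin{defini}
Let $\tau$ be a limit stage or $\beta$. A \emph{labelling below $\tau$} is a function $N$ from the stages below $\tau$ to some $\alpha^n$ that is local in a parameter $p\in L_{\sigma+\omega}$ and has the following property: for limit stages $t<\tau$, the tuples
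\[v(t)=\liminf_{s\to t}N(s)\]
lie in $\alpha^n$ and are pairwise distinct.
\end{defini}

To follow a labelling, a machine must evaluate $N(s)$, and for this it must revisit the earlier stages. So we need recursion. A \emph{recursive program} is a register program with two further kinds of commands. The first applies a fixed total $\alpha$-ITRM-computable function to the register contents. The second, a \emph{call}, suspends the run and starts the program in a configuration computed from the current one; when the new run halts, the old one resumes and stores the output in a register. Each command counts as one step of the run that executes it, and limit steps are as usual. Inductively, a run \emph{converges} if all runs that it calls converge and it halts without any overflow.

\begin{lemma}\label{recursion}
For every recursive program there is an $\alpha$-ITRM-program that computes the output of each convergent run, in at least as many steps as that run has.
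\end{lemma}
\begin{proof}
Suppose the suspended runs are in the configurations $c^1,\dots,c^k$ and the active run is in $c$. We keep a code of $(c^1,\dots,c^k)$ in a register $S$, using a coding under which extending a sequence increases its code. For each $j$ we keep
\[c^1_j+\dots+c^k_j+c_j\]
in a register $W_j$. A round of the simulation recovers all these configurations in auxiliary registers, by decoding and subtraction. It then executes one command, or returns from a call, and copies the new values to $S$ and the $W_j$.

We show by induction on convergent runs, and within a run by induction on its steps, that the simulation is correct on top of any list of suspended runs. Only a limit step $t$ needs an argument. Put $o_j=c^1_j+\dots+c^k_j$. While step $s<t$ is being simulated, including any call it makes, $S$ is at least the code of the list and $W_j\ge o_j+c_j(s)$. Both are equalities when the step begins. So the limit rule restores the code in $S$ and sets $W_j=o_j+\liminf_{s\to t}c_j(s)$. This is below $\alpha$, since the run has no overflow.
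\end{proof}

Incidental overflows in a recursive program can be avoided. A search through $\alpha$ is carried out by running through all $i<\kappa$ and, for each $i$, through all ordinals below $g(i)$, clearing the registers of the inner loop after each pass. Data that need not survive a limit are kept alternately in two registers, the unused one being cleared. Both are then $0$ at limits, which also lets the program notice limits.

\begin{prop}\label{short}
Suppose that one formula defines, for each $p$ in some subset of $L_{\sigma+\omega}$, a labelling below an ordinal $\tau_p$. Then $\sup_p\tau_p<\beta$.
\end{prop}
\begin{proof}
We give each ordinal below $\tau_p$ a name in $\alpha$. For the ordinals below $\sigma+\omega$ we use an injection into $\alpha$ that lies in $L_\beta$. Its range, the induced ordering and its restriction to $\alpha$ are computable by Theorem \ref{carl}. Every other ordinal is uniquely of the form $t+\omega\cdot k+l$, where $k,l<\omega$ and $t$ is either $\sigma+\omega$ or a limit stage. It is named by a code for $(v(t),k,l)$, with a special symbol in place of $v(\sigma+\omega)$. The two kinds of names are tagged. Distinct ordinals have distinct names, because $v$ is injective.

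We use the ramified language of $L$. Its terms of level $y$ denote the sets defined over $L_y$ from terms of lower level, and its quantifiers are bounded by levels of $L$. Truth is given by the usual well-founded recursion (compare \cite{KoSi}). The clauses of this recursion compare levels, form Boolean combinations, and quantify over the terms below a level occurring in the sentence. We write ordinals in terms and sentences by their names. The parameter $p$ is given by a term, which is part of the input. Consider the following three procedures.

\emph{Walk}$(x,x')$, where $x'$ names an ordinal $y$, decides whether $x$ names an ordinal below $y$. This is immediate if $y<\sigma+\omega$. Otherwise the procedure goes through the stages in order, holding the name of the current stage $s$. It checks whether $x$ or $x'$ names an ordinal in $[s,s+\omega)$, and remembers whether $x$ has appeared or names an ordinal below $\sigma+\omega$. When $x'$ appears, it answers. Until then, it calls \emph{Label} for $s$, copies $N(s)$ to $n$ reserved registers, and passes to $s+\omega$. At a limit stage $t$, these registers contain $v(t)$, which gives the name of $t$.

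\emph{Truth} evaluates a ramified sentence by the recursion above. It compares levels by calling \emph{Walk}. It quantifies over the terms below a given level by searching through $\alpha$ and using \emph{Walk} to check, from the outside in, which ordinals code such terms.

\emph{Label}, given the name of a stage $s$, finds $N(s)$ by searching through $\alpha^n$ and applying \emph{Truth} to the definition of $N$ in $L_s$.

These procedures form a recursive program that does not depend on $p$. By induction on $y<\tau_p$, we see in turn that \emph{Walk} converges on the name of $y$, that \emph{Truth} converges on sentences whose ordinals are $\le y$, and that \emph{Label} converges on the name of $y$ if $y$ is a stage. Here we use that \emph{Walk} calls \emph{Label} only for stages below $y$, and that the reserved registers do not overflow because $v(t)\in\alpha^n$.

The run of \emph{Walk} on the name of a stage $y$ takes at least one step for each earlier stage. By Lemma \ref{recursion} and Corollary \ref{bounded}(2), the lengths of all these runs, for all $p$, are bounded below $\beta$. As $\beta$ is closed under addition and multiplication, so are the $\tau_p$.
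\end{proof}

\section{The Lower Bound}

Cases (a), (b) and (c) now refer to $\theta=\beta$. Put $\nu=\alpha$ if $\rho<\alpha$, and $\nu=1$ if $\rho=\alpha$. Let $n=1$ in cases (a) and (b), and let $n\ge1$ be arbitrary in case (c). Fix $x\in L_\sigma$ and put $p=(\sigma,f,g,\nu\cdot n,x)$. We will construct, uniformly in $x$, a labelling below some $\tau\le\beta$. If $\tau<\beta$, then $\tau$ will be the height of a hull of the required kind that contains $p$.

\subsection{Processes}

A \emph{process} consists of a set $D$ of stages that is closed below its supremum, a \emph{rank}, a \emph{length} $\lambda$ and a \emph{parameter} $q$. The \emph{root} has the set of all stages, rank $\nu\cdot n$, length $0$ and parameter $p$. All other processes will be its descendants. Informally, a process tries to cover $D$ by processes of lower rank, and it ends where this first fails.

A process of positive rank makes $\Lambda$ steps. In cases (b) and (c), $\Lambda=\omega$. In case (a), $\Lambda=\kappa$ for the root and $\Lambda=\rho$ for all other processes. Using G\"odel pairing, assign to each $k<\Lambda$ an \emph{instruction} $(m_k,r_k)\in\omega\times k^{<\omega}$, so that every element of $\omega\times\Lambda^{<\omega}$ occurs for unboundedly many $k$.

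By recursion on the rank, we assign to each process an initial segment $Z$ of $D$, its \emph{block}. A process of rank $0$ is a \emph{counter}. Its block consists of the first $\lambda+1$ elements of $D$, or of all of $D$ if there are fewer.

A process of positive rank builds an increasing sequence $(F_k:k<\Lambda)$ of relatively closed subsets of $D$. We write
\[u_k(t)=\sup(\{\sigma\}\cup(F_k\cap t)).\]
Let $F_0=\emptyset$. For a limit $k$, let $F_k$ be the closure in $D$ of $\bigcup_{i<k}F_i$. Step $k$ treats each \emph{gap} of $F_k$, that is, each nonempty set
\[G=\{s\in D\setminus F_k:u_k(s)=u\}.\]
We call $u$ the \emph{anchor} of $G$. For $i\le k$, the function $u_i$ has a constant value $u_i(G)$ on $G$. Let
\[z=h_u\bigl(m_k,(q,r_k,(u_i(G):i\in r_k))\bigr).\]
We keep $z$ if it is defined and is a triple $(\eta,\lambda',\varphi)$, where $\eta$ is below the rank of the process, $\lambda'\le\rho$, $\lambda'<\alpha$, and $\varphi$ is a sentence with parameters. Otherwise we put $z=(0,0,\varphi)$ for a trivially true $\varphi$. Let $D'$ be the closure in $G$ of the set of all ordinals
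\[\min(G\setminus(y+1)),\qquad y\ge u\text{ a limit with }L_y\models\varphi,\]
that exist. The process with set $D'$, rank $\eta$, length $\lambda'$ and parameter $(q,k,u,z)$ is a \emph{child}, made in step $k$ with anchor $u$. We get $F_{k+1}$ by adding to $F_k$ the blocks of all children made in step $k$.

The \emph{end} of the process is the least limit point $t<\beta$ of $D$ such that $u_k(t)<t$ for all $k<\Lambda$. Its block is $D\cap(t+1)$, or $D$ if there is no end. Let $\tau$ be the end of the root, or $\beta$ if there is none.

Each process is determined by its parameter, and membership in $D$, $F_k$ and $Z$ is local, uniformly in the parameter and $k$. Indeed, for $s\in D$, the least $k$ with $s\in F_k$ can be read off from the construction below $s$. The stage $s$ enters at a limit $k$ if the earlier $F_i$ accumulate at $s$. It enters in step $k$ if it qualifies for the set $D'$ with anchor $u_k(s)<s$, and this child has neither ended nor, as a counter, been exhausted below $s$. These conditions only involve $D\cap s$, the earlier construction and the levels $L_y$ with $y<s$. Applying this along the finite list of ancestors of a process gives a definition over $L_s$.

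\begin{lemma}\label{cover}
In a process of positive rank, every $s\in D$ that is not at or above the end lies in some $F_k$. If $t$ is the end, then $t=\sup_{k<\Lambda}u_k(t)$, so $\cf(t)=\Lambda$.
\end{lemma}
\begin{proof}
Let $s$ be the end, or an element of $D$ that lies in no $F_k$. Then $u_k(s)<s$ for all $k$. Unboundedly many instructions leave $z$ undefined, and the corresponding steps add the minimum of each gap. So $u_k(s)$ is not eventually constant. Its supremum $t'\le s$ is a limit point of $D$ with $u_k(t')=u_k(s)<t'$ for all $k$. Hence the end is at most $t'$. Both statements follow.
\end{proof}

\begin{lemma}\label{ends}
Suppose a process of rank $1+\xi$ with parameter $q$ ends at $t$. Let $H$ be the $\Sigma_1$-Skolem hull of
\[\{q\}\cup\Lambda\cup\{u_k(t):k<\Lambda\}\]
in $L_t$. Then $H$ is a weakly $\xi$-Mahlo hull of height $t$. In case (a), it is $\xi$-Mahlo and unbounded in $\alpha$, and $H=L_t$ if $\Lambda=\rho$.
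\end{lemma}
\begin{proof}
We use induction on $\xi$. The set $H$ contains $p$ and $\xi$, and it is unbounded in $t$ by Lemma \ref{cover}.

Let $z=(\eta,\lambda,\varphi)\in H$ be a triple of the permitted form such that $L_y\models\varphi$ for unboundedly many limits $y<t$. Some instruction computes $z$ in $L_t$ from $q$ and the $u_i(t)$, and hence it does so in $L_u$ for all large limits $u<t$. This instruction is repeated unboundedly often, so $z$ is used in some step $k$ for the gap with anchor $u=u_k(t)$. That gap includes $D\cap(u,t)$, so the set $D'$ of the child is unbounded in $t$. Since $u_{k+1}(t)<t$, we conclude:
\begin{equation}\label{cut}
\text{the block of this child is a proper initial segment of }D'\cap t.
\end{equation}

To see that $H\models\mathrm{KP}$, it suffices to prove $\Delta_0$-collection for the domain $\rho$, as every set has size $\le\rho$ in $H$. Suppose that $H\models\forall i<\rho\,\exists w\,\psi(i,w)$, but that no $L_y$ with $y<t$ contains witnesses for all $i$. For large limits $y<t$, let $\ell(y)$ be the least $i$ without a witness in $L_y$. The function $\ell$ is nondecreasing. It is not eventually constant, since $\ell(y)\in H$ for $y\in H$.

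If $\rho<\alpha$, put $\lambda=\rho$. If $\rho=\alpha$, consider $\ell'(y)=\min\{i:\ell(y)<g(i)\}$. If $\ell'$ has an eventual value $i$, put $\lambda=g(i)$. If not, replace $\ell$ by $\ell'$ and put $\lambda=\kappa$. In all cases $\lambda\in H\cap\alpha$, and the values of $\ell$ are below $\lambda$. Let $\varphi$ say in $L_y$ that $\ell(y)$ exceeds all earlier values of $\ell$. The limits $y<t$ with $L_y\models\varphi$ form an unbounded set of order type $\le\lambda$. Closing a set without a maximum below its supremum does not change its order type. So $\otp(D'\cap t)\le\lambda$ for the counter given by $(0,\lambda,\varphi)$, contradicting (\ref{cut}). Thus $H$ is a hull.

Now let $\eta\in H\cap\xi$, and let $\varphi$ be a $\Pi_2$-sentence true in $H$. By KP, it holds in unboundedly many limit levels below $t$. By (\ref{cut}), the child given by $z=(1+\eta,0,\varphi)$ ends at some $s<t$, and $s=u_{k+1}(t)\in H$. As a limit point of $D'$, $s$ is a limit of levels satisfying $\varphi$, so $L_s\models\varphi$. Let $Y\prec_{\Sigma_1}L_s$ be the weakly $\eta$-Mahlo hull that the induction hypothesis provides for the child. It contains $z$, so $Y\models\varphi$. By locality, $Y$ is definable over $L_s$ from $(q,k,u,z)\in H$, so $Y\in H$. Hence $H$ is weakly $\xi$-Mahlo.

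In case (a), $\kappa\subseteq H$ and $g\in H$, so $H$ is unbounded in $\alpha$. If $\Lambda=\rho$, then $\alpha+1\subseteq H$, so $H=L_t$ by Lemma \ref{descr}(2). Every child has $\Lambda=\rho$. Thus, in the previous paragraph, $Y=L_s$ and $s$ is $\eta$-Mahlo by induction. So $H$ is $\xi$-Mahlo.
\end{proof}

\subsection{The Labels}

We regard a block as carrying its process with it. The \emph{address} of a stage $s<\tau$ is the sequence of blocks $Z_1\supseteq\dots\supseteq Z_m$ containing $s$ that is obtained as follows. Start with the root, which is not listed. Stop if the current process is a counter or has end $s$. Otherwise take the least $k$ with $s\in F_k$, by Lemma \ref{cover}. If $k$ is a limit, stop. If not, pass to the child whose block contains $s$. Addresses are finite because ranks decrease. They can stop at a limit $k$, and in particular be empty, only in case (a).

We only consider blocks that occur in addresses. Such a block $Z$ also occurs in the address of $\min Z$. So it is determined by $e(\min Z)$ and its position in the address, which we call its \emph{depth}.

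The rank of a block has the form $\nu\cdot j+\eta$ with $j<n$ and $\eta<\nu$. We call $j$ its \emph{band}. Put $B=\rho\cdot\rho$. The \emph{width} $w(Z)$ is $B^{\eta+1}$ if $\rho<\alpha$, and it is $\lambda+1$ if $\rho=\alpha$, where $\lambda$ is the length. By recursion along the stages, we define labels $N_j(s)<\alpha$ for $j<n$, and for each block $Z$ an interval
\[I(Z)=(a(Z),\,a(Z)+w(Z)].\]
Let $Z$ have band $j$ and depth $i$.
\begin{itemize}
\item Suppose that the parent $Z'$ of $Z$ also has band $j$, which implies $\rho<\alpha$. If $Z'$ has rank $\nu\cdot j+\eta'$ and made $Z$ in step $k$, put
\[a(Z)=a(Z')+B^{\eta'}\cdot(\rho\cdot k+e(\min Z)).\]
\item Otherwise, let $y$ be the largest value $N_j(u)$, where $u>\sigma$ is the anchor of $Z$ or of one of its ancestors, with $y=0$ if there is none. Put
\[a(Z)=\omega^\zeta,\qquad\zeta=\langle i,e(\min Z),w(Z),y\rangle+1.\]
\end{itemize}
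The labels of a stage $s$ are defined as follows.
\begin{itemize}
\item If the address of $s$ has a block of band $j$, let $Z$ be the last one. Put $N_j(s)=a(Z)+\otp(Z\cap s)+1$ if $Z$ is a counter, and $N_j(s)=\max I(Z)$ otherwise.
\item If the address is nonempty but has no block of band $j$, put $N_j(s)=\omega^y$. Here $y$ is the largest value $N_j(u)$ at an anchor $u>\sigma$ of a block in the address, or $0$ if there is none.
\item If the address is empty, put $N_j(s)=\omega^y$ with $y=\liminf_{s'\to s}N_j(s')$. Here $y<\alpha$, since $s$ enters at a limit step of the root and so has cofinality $<\kappa$.
\end{itemize}

These definitions are local. Within a band, the intervals of the children of $Z'$ are pairwise disjoint, lie in $I(Z')$ below its maximum, and move to the right as the step increases. The intervals given by the second clause for $a(Z)$ lie in distinct intervals $(\omega^\zeta,\omega^\zeta\cdot2)$, and these contain no power of $\omega$. So, for $Z$ of band $j$,
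\begin{equation}\label{interval}
N_j(s)\in I(Z)\iff Z\text{ occurs in the address of }s.
\end{equation}
Write $v_j(t)=\liminf_{s\to t}N_j(s)$.

\begin{lemma}\label{path}
Let $t<\tau$ be a limit stage. In case (a), assume that $\cf(t)=\rho$. Then there are $j<n$ and ordinals $a<b$, definable over $L_t$ from $p$, such that $v_j(t)\in(a,b]$, but $N_j(s)\notin(a,b]$ for all stages $s\in(t,\tau)$.
\end{lemma}
\begin{proof}
We define the \emph{path} $Z_1,\dots,Z_m$ of $t$, starting from the root. Suppose that the current process has positive rank, that its block is unbounded in $t$, and that it does not end at $t$. Then some $F_k$ is unbounded in $t$. The least such index is a successor $k+1$, because $\Lambda=\omega$ or $\Lambda\le\cf(t)$. So the child made in step $k$ with anchor $u_k(t)<t$ has a block that is unbounded in $t$. This is the next block of the path. After finitely many steps we arrive at a block $Z=Z_m$ that is a counter or ends at $t$. The address of each element of $Z\cap t$ begins with the path.

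Let $j$ be the band of $Z$, and fix $s_0\in Z\cap t$. We show by induction on the stages $s\in[s_0,t)$ that
\begin{equation}\label{dominate}
N_j(s)\ge\min\{N_j(s'):s'\in Z\cap[s_0,t)\}.
\end{equation}
This is trivial for $s\in Z$. If the address of $s$ is empty, it follows from the induction hypothesis. Otherwise, let $l$ be least with $s\notin Z_l$, and suppose that $Z_l$ was made in step $k$ of its parent. For this parent, $F_{k+1}\cap[s_0,t)\subseteq Z_l$. So $s_0\in F_{k+1}$ and $s\notin F_{k+1}$.

\medskip
\textbf{Case 1}: $l>1$ and $Z_{l-1}$ has band $j$. Then $N_j(s)$ is either $\max I(Z_{l-1})$ or lies in the interval of a child made after step $k$. Either way, it lies to the right of $I(Z_l)\supseteq I(Z)$.

\medskip
\textbf{Case 2}: $l=1$, or $Z_{l-1}$ has a band above $j$. The second alternative occurs only in case (c). In both, the address of $s$ has a block of depth $l$, made after step $k$. Its anchor $u$ satisfies $s_0\le u<s$. No block of depth $<l$ in this address has band $j$, so the definitions give $N_j(s)\ge N_j(u)$. Now apply the induction hypothesis to $u$.

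\medskip
As $s_0$ was arbitrary, (\ref{dominate}) shows that $v_j(t)$ is the inferior limit of $N_j$ along $Z\cap t$. If $Z$ ends at $t$, take $(a,b]=I(Z)$. If $Z$ is a counter, take $a=a(Z)$ and $b=a+\otp(Z\cap t)$. Then $v_j(t)\in(a,b]$. By (\ref{interval}), only elements of $Z$ have labels in $(a,b]$. In the first case $Z$ has no elements above $t$, and in the second their labels exceed $b$.
\end{proof}

\begin{lemma}\label{nooverflow}
We have $v_j(t)<\alpha$ for all $j<n$ and all limit stages $t<\tau$.
\end{lemma}
\begin{proof}
If $v_j(t)=\alpha$, the minima of $N_j$ on the final segments of $t$ form a nondecreasing cofinal map into $\alpha$, so $\cf(t)=\kappa$. In cases (a) and (b), the root makes $\kappa$ steps. So the first of its sets $F_k$ that is unbounded in $t$ has a successor index, and some block $Z$ of depth $1$ is unbounded in $t$. There is only one band, so $N_0$ is bounded on $Z\cap t$ by (\ref{interval}), a contradiction.

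In case (c), ends have cofinality $\omega<\kappa$, so the path of $t$ finishes with a counter $Z$. All elements of $Z\cap t$ have the same address. Hence every $N_j$ is bounded on $Z\cap t$, again a contradiction.
\end{proof}

If $\rho$ is singular or $\rho=\omega$, then Lemma \ref{path} applies to every limit stage below $\tau$. Since $v_j(t')\in(a,b]$ implies that $N_j(s)\in(a,b]$ for unboundedly many $s<t'$, the two lemmas show that $(N_j)_{j<n}$ is a labelling. For uncountable regular $\rho$ we need one more coordinate.

\begin{lemma}\label{regular}
Let $\rho>\omega$ be regular. For $\delta<\rho$, let $X_s(\delta)$ be the $\Sigma_1$-Skolem hull of $\delta\cup\{p\}$ in $L_s$. Let $M(s)$ be the least $\delta>e(s)$ with $X_s(\delta)\cap\rho=\delta$. Then $(N_0,M)$ is a labelling below $\tau$.
\end{lemma}
\begin{proof}
Since $h_s\in L_\beta$, the ordinal $M(s)<\rho$ exists. The function $M$ is local, and $\delta(t):=\liminf_{s\to t}M(s)\le\rho<\alpha$. If $\cf(t)<\rho$, then $\delta(t)<\rho$ by regularity. Whenever $\delta=\delta(t)<\rho$, we have
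\begin{equation}\label{hull}
X_t(\delta)\cap\rho=\delta,\quad\text{and $X_t(\delta)$ is unbounded in $t$}.
\end{equation}
Indeed, the minima of $M$ on final segments of $t$ have supremum $\delta$ and are attained at arbitrarily large stages. So each element of $X_t(\delta)$ lies in some $X_s(M(s))$ with $s<t$ and $M(s)\le\delta$. This gives the first statement. For the second, note that $M(s)\le\delta$ implies $e(s)<\delta$ and thus $s\in X_t(\delta)$.

Suppose that $t<t'<\tau$ are limit stages with $v_0(t)=v_0(t')$ and $\delta(t)=\delta(t')=\delta$. By Lemma \ref{path}, $\cf(t)<\rho$, so $\delta<\rho$. Put $X=X_{t'}(\delta)\supseteq X_t(\delta)$. By (\ref{hull}), $X$ is unbounded in both $t$ and $t'$, and $X\cap\rho=\delta$. We have $t\notin X$, since $\delta$ is definable over $L_t$ from $p$. Let $t^*$ be the least ordinal in $X$ above $t$. Then $t^*<t'$. Also $t^*$ is a limit stage, since the largest multiple of $\omega^2$ that is $\le t^*$ lies in $X$ and is $\ge t$.

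If $\cf(t^*)<\rho$, then $\delta(t^*)\in X\cap\rho=\delta$, so $X$ is unbounded in $t^*$ by (\ref{hull}). This contradicts $X\cap[t,t^*)=\emptyset$. Hence Lemma \ref{path} applies to $t^*$, and it yields $a,b\in X$.

The least $y<t^*$ such that $N_0>a$ on $[y,t^*)$ belongs to $X$, so it is below $t$. For each $y\in X\cap t$, the least stage $s>y$ with $N_0(s)\le b$ belongs to $X\cap t^*$, so it is also below $t$. Therefore $v_0(t')=v_0(t)\in(a,b]$. But no stage in $(t^*,t')$ has its label in $(a,b]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $x\in L_\sigma$ we have obtained a labelling below an ordinal $\tau=\tau_p$, by a formula that does not depend on $x$. By Proposition \ref{short}, the $\tau_p$ are bounded below $\beta$. So each $\tau_p$ is the end of its root.

By Lemma \ref{ends}, $\tau_p$ is the height of a hull containing $x$. In case (a), this hull is $\alpha$-Mahlo and unbounded in $\alpha$. In cases (b) and (c), it is weakly $\alpha\cdot n$-Mahlo if $\rho<\alpha$, and weakly $(n-1)$-Mahlo if $\rho=\alpha$. Since $\sigma<\beta$ can be arbitrarily large, and $n$ is arbitrary in case (c), $\beta$ is $\alpha$-closed. It is the least such ordinal by Proposition \ref{upper}.
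\end{proof}

\subsection{Special Cases}

We write $\alpha^+$ for the least admissible ordinal above $\alpha$.

\begin{corollary}\label{examples}
\begin{enumerate}
\item If $\cf(\alpha)=|\alpha|$ in $L_{\beta(\alpha)}$, then $\beta(\alpha)=\mu(\alpha)$. This applies whenever $\alpha$ is countable in $L_{\alpha+1}$, for example when $\alpha$ is recursive.
\item If $\alpha=\aleph_\omega^L$, then $\beta(\alpha)=\alpha^{+\omega}$.
\item If $\alpha=(\aleph_{\omega_1})^L$, then $\beta(\alpha)<\alpha^+$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) We are in case (a), and the root makes $\kappa=\rho$ steps. By Lemma \ref{ends}, its end $\tau\in(\sigma,\beta)$ is an $\alpha$-Mahlo ordinal. So $\beta$ is a limit of such ordinals, and Proposition \ref{upper} gives $\beta=\mu(\alpha)$.

(2) Every $\theta$ falls under case (b) with $\rho=\alpha$, so $\alpha^{+\omega}$ is $\alpha$-closed. For the converse, it suffices to show that a hull $H\ni g$ of height $t<\beta$ has admissible height. For $\lambda<\alpha$, let $K_\lambda$ be the set of limits $u\in(\alpha,t)$ at which some value $h_u(m,(\alpha,r))$ with $r\in\lambda^{<\omega}$ is defined for the first time. It has size $<\alpha$ in $L$. As in the claim in Lemma \ref{singup}, $K_\lambda$ is bounded in $t$ for $\lambda\in H$, and hence for all $\lambda<\alpha$. By Lemma \ref{descr}(2), $L_t$ therefore satisfies $\Sigma_1$-collection for all domains $\lambda<\alpha$. Applying this to each $g(i)$ and then to $\omega$ gives collection for the domain $\alpha$. So $t$ is admissible.

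(3) Work in $L$, and define $K_\lambda$ as above for $t=\alpha^+$. These sets increase with $\lambda$, each is bounded in $t$, and their union is unbounded. So $\cf(t)=\omega_1$. Let $X\prec L_t$ be countable with $\alpha\in X$. Then $X$ is a hull of height $<t$. It is the image of a bounded subset of $\alpha$ under a map in $L_t$, so $X\in L_t$.

By induction on $k$, $X$ is weakly $k$-Mahlo for every $k<\omega$. Indeed, if a sentence holds in $X$ and $X$ is weakly $k$-Mahlo, then $L_t$ contains a weakly $k$-Mahlo hull satisfying that sentence, and by elementarity so does $X$. Thus, in $L_t$, every set belongs to a weakly $k$-Mahlo hull for every $k$. This property of hulls is $\Delta_1$ over $L_t$, uniformly in $k$. By admissibility, some $\theta\in(\alpha,t)$ is closed under these hulls for all $k$, and such a $\theta$ is $\alpha$-closed by case (c).
\end{proof}

\textbf{Remark}: Part (2) is Koepke's formula for ITRMs, with $\aleph_\omega^L$ in place of $\omega$. A contrast between $\aleph_\omega$ and $\aleph_{\omega_1}$ is familiar from other parts of higher recursion theory; see \cite{Sa}.

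\section{Conclusion and Further Work}

The two theorems on ITRMs that are used in \cite{Ca1} now have counterparts for every exponentially closed $\alpha$. We have proved Theorem \ref{halting} for arbitrary oracles, but Theorem \ref{main} only without an oracle, and we have not treated the questions on recognizability from \cite{Ca1} themselves.

\medskip
\textbf{Question}: For which $\alpha$ does $\alpha$-ITRM-recognizability from all oracles in a comeager set imply recognizability?

\medskip
For unresetting machines, which crash at an overflow, Lemma \ref{regup} bounds the halting times by the first $\alpha$-Mahlo ordinal above $\alpha$.

\medskip
\textbf{Question}: For which $\alpha$ is this bound sharp, and what is the analogue of Theorem \ref{main} for unresetting machines?

\medskip
\textbf{Question}: What is $\beta(\alpha)$ when $\alpha$ is not exponentially closed?

\end{document}
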